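# Sum-of-squares ranks of OT–FKM isoparametric quartics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ranks of the sum-of-squares representations of the nonnegative quartic on $\mathbb R^{2l}$ attached to an OT–FKM isoparametric polynomial. For multiplicities $(2,l-3)$ we determine the rank set for all large $l$: it consists of all integers from $l(l-2)/8$ to $l(l-2)/4$. For multiplicities $(1,l-2)$ we show that every rank is at least $(1-o(1))\,l^{3/2}$, and that every integer from $o(l^2)$ to $l(l-1)/2$ is a rank. In both families the known lower bounds were linear in $l$.

## 1. Introduction

Let $P_0,\dots,P_m$ be a symmetric Clifford system on $\mathbb R^{2l}$, with $l\ge m+2$. Its OT–FKM isoparametric polynomial $F$ has multiplicities $(m,l-m-1)$ and defines the nonnegative quartic
$$G_F(x)=\tfrac12\big(|x|^4+F(x)\big)=|x|^4-\sum_{\alpha=0}^m\langle P_\alpha x,x\rangle^2 .$$
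The *rank* of a representation $G_F=\sum_j p_j^2$ by real quadratic forms is $\dim\operatorname{span}\{p_j\}$.

### Known results

Ge and Tang [4] proved that $G_F$ is a sum of squares exactly when $m=1$, or $m=2$, or the multiplicities are $(3,4)$, $(4,3)$ of indefinite class, $(5,2)$ or $(6,1)$. Ge, Jia and Zhao [3, Theorem 1.3] showed that the rank is always $8-m$ in the last four cases.

For $m=1,2$ let $\mathcal R_m(l)$ be the set of ranks; $l$ is even when $m=2$. The same theorem of [3] gives
$$\mathcal R_1(l)\subseteq\Big[\,l-1,\ \frac{l(l-1)}2\Big],\qquad \mathcal R_2(l)\subseteq\Big[\,l-2,\ \frac{l(l-2)}4\Big].$$
It also shows that the upper ends are always attained, and that the lower ends are attained exactly for $l=4,8$. I know of no later improvement.

A representation of rank $r$ gives an orthogonal multiplication of type $[l,l,m+r]$, so results on Hurwitz's problem are also relevant.

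- Topological obstructions to nonsingular bilinear maps apply. They cannot give more than $m+r\ge 2l-1$, because polynomial multiplication is nonsingular.
- The lower bound $\Omega(l^{6/5})$ of Hrubeš, Wigderson and Yehudayoff [8] requires integer coefficients.
- The classical upper bound $O(l^2/\log l)$, and Hrubeš's bound $O(l^{1.62})$ over $\mathbb C$ [7], concern general multiplications. These need not come from a representation of $G_F$.

### New results

**Theorem 1 ($m=2$).** For every even $l\ge4$, every rank is at least $l(l-2)/8$. For all sufficiently large even $l$,
$$\mathcal R_2(l)=\Big\{r\in\mathbb Z:\ \frac{l(l-2)}8\le r\le\frac{l(l-2)}4\Big\}.$$

Some largeness assumption is needed, since $\mathcal R_2(8)=\{6,12\}$ (Section 2).

**Theorem 2 ($m=1$).**

(a) For every $l\ge 3$, every $r\in\mathcal R_1(l)$ satisfies
$$r\ \ge\ \frac{2l(l-1)}{9+\sqrt{4l+17}}\ =\ (1-o(1))\,l^{3/2}.$$

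(b) Let $q\ge16$ be a power of $2$ and let $l\ge q^{3q^2}$. Then $\mathcal R_1(l)$ contains every integer $r$ with $7l^2/q\le r\le l(l-1)/2$. Hence, for an absolute constant $C$ and all large $l$, it contains every integer $r$ with
$$C\,l^2\sqrt{\frac{\log\log l}{\log l}}\ \le\ r\ \le\ \frac{l(l-1)}2 .$$

The bound in (a) is attained at $l=8$. It exceeds $l-1$ for $l\ge9$ and exceeds $2l-2$ for $l\ge19$. It says that Lagrange's form $|u|^2|v|^2-\langle u,v\rangle^2$ needs at least $(1-o(1))l^{3/2}$ real squares. The exact order of $\min\mathcal R_1(l)$ remains open.

### Methods and credit

We parametrize the representations by 4-forms. In the real case this is the device known in curvature theory as Thorpe's trick. Theorem 2(a) follows from the positivity of a cubic trace, in the spirit of the Krein conditions for association schemes.

The constructions assemble 4-forms from weighted matchings and remove overlaps by passing to an abelian cover, as with voltage graphs. In Section 5 we first solve a design problem with signed multiplicities, an idea due to Graver–Jurkat and Wilson. The only substantial result quoted in the proofs is a graph decomposition theorem from [1].

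## 2. Representations and 4-forms

Write $x=(u,v)\in\mathbb R^l\oplus\mathbb R^l$. In the standard normal form of a Clifford system [2, 3],
$$\langle P_0x,x\rangle=|u|^2-|v|^2,\qquad \langle P_1x,x\rangle=2\langle u,v\rangle .$$
If $m=2$, then also $\langle P_2x,x\rangle=2\langle u,Ev\rangle$ for an orthogonal complex structure $E$.

Put $(\mathbb K,n)=(\mathbb R,l)$ if $m=1$, and $(\mathbb K,n)=(\mathbb C,l/2)$ if $m=2$. Let $N=\binom n2$. Lagrange's identity gives
$$G_F=4\,|u\wedge v|^2,\qquad u,v\in\mathbb K^n,$$
where the vectors $e_a\wedge e_b$ with $a<b$ form an orthonormal basis of $\Lambda^2\mathbb K^n$.

Let $\omega\in\Lambda^4\mathbb K^n$, and let $\omega_{abcd}$ be the coefficient of $e_a\wedge e_b\wedge e_c\wedge e_d$, alternating in the indices. Let $\hat\omega$ be the symmetric $N\times N$ matrix with entries $\hat\omega_{ab,cd}=\omega_{abcd}$. Define a real quadratic form on $\Lambda^2\mathbb K^n\cong\mathbb R^{mN}$ by
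$$Q_\omega(\xi)=|\xi|^2+\operatorname{Re}\,\xi^T\hat\omega\,\xi .$$
Call $\omega$ *admissible* if $Q_\omega\succeq0$. Its *nullity* $\nu(\omega)$ is the real dimension of $\ker Q_\omega$.

**Lemma 3.** $\mathcal R_m(l)=\{\,mN-\nu(\omega):\ \omega\text{ admissible}\,\}$.

*Proof.* The bivectors $u\wedge v$ span $\Lambda^2\mathbb K^n$ over $\mathbb R$. So a real-linear functional $\phi$ is determined by the polynomial $\phi(u\wedge v)$. Also $Q_\omega(u\wedge v)=|u\wedge v|^2$, because $\omega$ is alternating. Diagonalizing $Q_\omega$ for an admissible $\omega$ therefore gives a representation of rank $mN-\nu(\omega)$.

Conversely, let $|u\wedge v|^2=\sum p_j^2$ have rank $r$. Each $p=p_j$ vanishes wherever $u\wedge v=0$. Vanishing at $(u,0)$, $(0,v)$ and $(u,u)$ makes $p$ real-bilinear and skew. If $\mathbb K=\mathbb C$, polarizing $p(u,iu)=0$ gives $p(iu,v)=p(u,iv)$. Then $p$ is the real part of the alternating complex-bilinear form $p(u,v)-ip(iu,v)$.

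In both cases $p_j=\phi_j(u\wedge v)$ with $\phi_j$ real-linear. The form $Q=\sum\phi_j^2$ is positive semidefinite of rank $r$, and $D(\xi)=Q(\xi)-|\xi|^2$ vanishes on all $u\wedge v$.

If $\mathbb K=\mathbb C$, write $D=D_0+\operatorname{Re}\xi^TS\xi$ with $D_0$ Hermitian and $S$ symmetric. The set of bivectors $u\wedge v$ is invariant under complex scalars, so $D_0$ and $\xi^TS\xi$ vanish on it separately. The sesquilinear expression $D_0(u\wedge v,u'\wedge v')$ is a polynomial in $u,v,\bar u',\bar v'$ that vanishes when $(u',v')=(u,v)$. It therefore vanishes identically, and $D_0=0$.

Thus for either field $D=\operatorname{Re}\xi^TS\xi$ with $S$ symmetric, and the 4-linear form $T(u,v,u',v')=(u\wedge v)^TS(u'\wedge v')$ satisfies $T(u,v,u,v)=0$. Polarizing in $v$ gives $T(u,v,u,v')=0$. So $T$ is skew in the positions $(1,3)$, as well as in $(1,2)$ and $(3,4)$. Hence $T$ is alternating, and $S=\hat\omega$ for a 4-form $\omega$. ∎

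**Lemma 4.** Let $\mathbb K=\mathbb C$. Then $\omega$ is admissible if and only if all singular values of $\hat\omega$ are at most $1$. In that case $\nu(\omega)$ is the number of singular values equal to $1$.

*Proof.* By Takagi's factorization, $Q_\omega=\sum_{j=1}^N(|\eta_j|^2+\sigma_j\operatorname{Re}\eta_j^2)$ in suitable unitary coordinates, where the $\sigma_j$ are the singular values. The eigenvalues of this form are $1\pm\sigma_j$. ∎

For $m=2$ we obtain $0\le\nu(\omega)\le N$. So all ranks lie in $[N,2N]$, where $N=l(l-2)/8$. This proves the bounds in Theorem 1.

Say that a graph $H$ on the index set *carries* $\omega$ if $\omega_{abcd}\ne0$ only when $a,b,c,d$ span a $K_4$ in $H$. In that case $\hat\omega$ is supported on the rows and columns indexed by edges of $H$. The next lemma is then immediate.

**Lemma 5.** If admissible forms $\omega_i$ are carried by pairwise edge-disjoint graphs, then $\sum\omega_i$ is admissible and has nullity $\sum\nu(\omega_i)$. ∎

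We use two small examples, writing $e_{abcd}=e_a\wedge e_b\wedge e_c\wedge e_d$.

* For $\omega=\zeta e_{1234}$ on $\mathbb C^4$, all six singular values equal $|\zeta|$. So $K_4$ carries an admissible complex form of nullity $6$, and $\mathcal R_2(8)=\{6,12\}$.
* Let $\theta=-\frac12(e_{1234}+e_{1256}+e_{3456})$. On the pairs $12,34,56$ the matrix $\hat\theta$ has eigenvalues $-1,\frac12,\frac12$. On the other twelve pairs its eigenvalues are $\pm\frac12$. So $\theta$ is admissible with nullity $1$ over either field.

## 3. Proof of Theorem 2(a)

Let $\omega$ be real and admissible, and let $B=I+\hat\omega\succeq0$ have rank $r$. The diagonal of $\hat\omega$ is zero, so $\operatorname{tr}B=N$.

Write $B$ as a sum of $r$ positive semidefinite matrices of rank one. This gives real skew $l\times l$ matrices $X_1,\dots,X_r$ with
$$\sum_\alpha (X_\alpha)_{ab}(X_\alpha)_{cd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}+\omega_{abcd}$$
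for all $a,b,c,d$. Consider the operator $\Phi(Y)=\sum_\alpha X_\alpha YX_\alpha^T$ on real $l\times l$ matrices. Its matrix is $\sum_\alpha X_\alpha\otimes X_\alpha$, so
$$\operatorname{tr}\Phi^3=\sum_{\alpha,\beta,\gamma}\big(\operatorname{tr}X_\alpha X_\beta X_\gamma\big)^2\ \ge0. \tag{1}$$

On the other hand, since $\omega_{abcd}=-\omega_{acbd}$,
$$\Phi(Y)_{ac}=\delta_{ac}\operatorname{tr}Y-Y_{ca}-\sum_{b,d}\omega_{acbd}Y_{bd}.$$
Thus $\Phi$ acts

- as $l-1$ on scalar matrices,
- as $-1$ on traceless symmetric matrices,
- as $I-2\hat\omega=3I-2B$ on skew matrices.

Therefore
$$\begin{aligned}\operatorname{tr}\Phi^3&=(l-1)^3-\tfrac12(l-1)(l+2)+\operatorname{tr}(3I-2B)^3\\&=2N(l-16)+36\operatorname{tr}B^2-8\operatorname{tr}B^3 .\end{aligned}\tag{2}$$

Put $t=\operatorname{tr}B^2/N$. Since $B\succeq0$, Cauchy–Schwarz gives
$$\operatorname{tr}B^3\ge\frac{(\operatorname{tr}B^2)^2}{\operatorname{tr}B}=Nt^2,\qquad r\ge\frac{(\operatorname{tr}B)^2}{\operatorname{tr}B^2}=\frac Nt .$$
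By (1) and (2), $4t^2-18t\le l-16$, that is, $(4t-9)^2\le4l+17$. Hence $r\ge 4N/(9+\sqrt{4l+17})$, and $4N=2l(l-1)$. ∎

## 4. Building 4-forms from matchings

### Systems

Let $W$ be a finite set. For an ordered pair $f=(a,b)$ of distinct elements, put $e_f=e_a\wedge e_b$.

A *piece* $C$ on $W$ consists of pairwise disjoint ordered pairs $f_1,\dots,f_k$, called its *edges*, and a symmetric $k\times k$ matrix $M_C$ over $\mathbb K$ with zero diagonal. Write $|C|=k$.

Each $\{i,j\}$ with $(M_C)_{ij}\ne0$ is a *link* $\chi$ of $C$, and we write $C(\chi)=C$. A link has

- a *support*, the 4-set $f_i\cup f_j$;
- a *splitting*, the partition of the support into the unordered pairs underlying $f_i$ and $f_j$;
- a *value*, the 4-form $(M_C)_{ij}\,e_{f_i}\wedge e_{f_j}$.

A *system* is a finite indexed family of pieces together with a partition of all their links into *triples*. The three links of a triple must have the same support and three different splittings.

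A system is *coherent* if the three links of each triple have the same value. It is *simple* if no unordered pair is an edge of two members of the family. The *graph* of a simple system consists of all edges of its pieces.

**Lemma 6.** Given a simple coherent system, let $\omega$ be the sum, over all triples, of their common values. Then the graph of the system carries $\omega$. In the basis $(e_f)$ given by the edges, $\hat\omega$ equals $\bigoplus_C M_C$.

*Proof.* The three splittings of a triple use all six pairs in its support, so the graph carries $\omega$. Two links with the same splitting coincide, by simplicity. Hence different triples have different supports.

Let $f,g$ be disjoint edges of the graph. If $f\cup g$ supports a triple, then $\{f,g\}$ is the splitting of one of its links. So $f$ and $g$ are edges $f_i,f_j$ of one piece $C$, and the coefficient of $e_f\wedge e_g$ in $\omega$ is $(M_C)_{ij}$. All other entries of both matrices are zero. ∎

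### Lifts

Fix a system and a finite field $\mathbb F$. Let $\Gamma$ be the $\mathbb F$-vector space with one basis vector $\gamma_\chi$ for each link $\chi$, and one basis vector $t_{a,C}$ for each $a\in W$ and each piece $C$.

For $a\in W$ let $\Gamma_a\subseteq\Gamma$ consist of the vectors
$$\sum_\chi c_\chi\,(\gamma_\chi+t_{a,C(\chi)})$$
such that $c_\chi=0$ unless the support of $\chi$ contains $a$, and the $c_\chi$ sum to zero on each triple.

**Lemma 7.** Let $\{a,b\}$ be an edge of both $C$ and $C'$. Suppose that $y\in\Gamma_a$ and $y'\in\Gamma_b$ satisfy
$$y-y'=(t_{a,C}-t_{a,C'})-(t_{b,C}-t_{b,C'}).$$
Then $y=y'=0$ and $C=C'$. In particular, $\Gamma_a\cap\Gamma_b=0$ for every edge $\{a,b\}$.

*Proof.* Comparing $\gamma$-coordinates shows that $y$ and $y'$ have the same coefficients $c_\chi$. So $c_\chi=0$ unless the support of $\chi$ contains both $a$ and $b$.

Suppose the splitting of such a link $\chi$ separates $a$ from $b$, and put $D=C(\chi)$. The edges of $D$ are disjoint. Therefore $\{a,b\}$ is not an edge of $D$, so $D\ne C,C'$. For the same reason, $\chi$ is the only link of $D$ whose support contains $a$ and $b$. The $t_{a,D}$-coordinate of the equation now reads $c_\chi=0$.

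In a triple whose support contains $a$ and $b$, two links separate $a$ from $b$. The third coefficient also vanishes, because the three sum to zero. Thus $y=y'=0$, and the equation forces $C=C'$. The last assertion is the case $C=C'$. ∎

Let $\pi:\Gamma\to\Lambda$ be a linear map to a finite $\mathbb F$-vector space, and choose subspaces $S_a\supseteq\pi(\Gamma_a)$. We define the *lift* of the system. Its vertex set is
$$\widetilde W=\bigsqcup_{a\in W}\{a\}\times\Lambda/S_a .$$
For each piece $C$ and each $x\in\Lambda$ it has a piece $C^x$. This piece has matrix $M_C$ and is obtained by replacing each vertex $a$ of $C$ with $(a,\ x+\pi t_{a,C}+S_a)$.

For each triple $\{\chi_1,\chi_2,\chi_3\}$ and each $x\in\Lambda$, form a triple from
$$\text{the copy of }\chi_i\text{ in }C(\chi_i)^{\,x+\pi\gamma_{\chi_i}},\qquad i=1,2,3. \tag{3}$$
For $a$ in the support, the vectors $\gamma_{\chi_i}+t_{a,C(\chi_i)}$ are congruent modulo $\Gamma_a$. So the three links in (3) have the same support. Their splittings differ, and every lifted link lies in exactly one triple (3). Hence the lift is a system. It is coherent if the original system is.

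**Lemma 8.** The lift with $\Lambda=\Gamma$, $\pi=\mathrm{id}$ and $S_a=\Gamma_a$ is simple.

*Proof.* Suppose $C^x$ and $(C')^{x'}$ share an edge lying over $\{a,b\}$. Then
$$y=x-x'+t_{a,C}-t_{a,C'}\in\Gamma_a,\qquad y'=x-x'+t_{b,C}-t_{b,C'}\in\Gamma_b .$$
Lemma 7 gives $C=C'$ and $y=0$. Hence $x=x'$. ∎

## 5. Proof of Theorem 1

In this section $\mathbb K=\mathbb C$. By Lemma 5, a decomposition of $K_n$ into copies of $K_4$ gives a form of nullity $N$. But such a decomposition requires $3\mid n-1$ and $6\mid N$. We construct a second building block that removes both conditions.

Call a piece $C$ *unitary* if $M_C$ is unitary.

**Proposition 9.** There is a coherent system of unitary pieces with $\sum_C|C|\equiv1\pmod 6$.

*Proof.* Let $W$ consist of a 26-element set $W_0$ and ten more points, which form disjoint ordered pairs $p_1,\dots,p_5$.

*Step 1: reduction to signed multiplicities.* A *type* is a splitting of a 4-subset of $W$ together with a nonzero 4-form on that subset. Every link has a type, given by its splitting and its value.

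For disjoint ordered pairs $f,g$, let $[f,g]_\zeta$ be the type with splitting $\{f,g\}$ and value $\zeta\,e_f\wedge e_g$. If $\bar f$ denotes $f$ reversed, then
$$[f,g]_\zeta=[g,f]_\zeta,\qquad [\bar f,g]_\zeta=[f,\bar g]_\zeta .$$
Each value belongs to exactly three types. Let $A$ be the free abelian group on types, modulo the relations that any three types with the same value sum to zero.

Let $\partial C\in A$ be the sum of the types of the links of $C$. If a family of pieces has $\sum\partial C=0$, then the three types of each value occur equally often. Its links can then be grouped into a coherent system.

It suffices to find a finite integer combination of unitary pieces with
$$\sum z_C\,\partial C=0,\qquad \sum z_C|C|\equiv1\pmod 6. \tag{4}$$
To see this, note that the 3-cycle $(b\,c\,d)$ permutes the types $[ab,cd]_\zeta$, $[ac,db]_\zeta$, $[ad,bc]_\zeta$, which have the same value. Hence $\sum_{\sigma\in\operatorname{Sym}(W)}\partial(\sigma C)=0$ for every piece $C$. Also $6$ divides $|W|!$. So adding multiples of the sums $\sum_\sigma\sigma C$ makes all coefficients nonnegative and preserves (4).

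Let $Z\subseteq A$ be the subgroup of all sums $\sum z_C\,\partial C$ over unitary pieces with $\sum z_C|C|=0$. Write $\sim$ for congruence modulo $Z$. To obtain (4), it is enough to find a unitary piece $C_*$ with $|C_*|=13$ and $\partial C_*\sim0$.

*Step 2: relations modulo $Z$.* Fix $\zeta$ with $0<|\zeta|<1$. Put $s=\sqrt{1-|\zeta|^2}$ and abbreviate $[f,g]=[f,g]_\zeta$.

For disjoint $f,g$ avoiding $p_4$ and $p_5$, take the piece with edges $f,p_4,g,p_5$ and matrix
$$\begin{pmatrix}0&U\\U^T&0\end{pmatrix},\qquad U=\begin{pmatrix}\zeta&s\\s&-\bar\zeta\end{pmatrix}.$$
It is unitary, and its image under $\partial$ is $[f,g]+[f,p_5]_s+[p_4,g]_s+[p_4,p_5]_{-\bar\zeta}$. An alternating sum of four such pieces gives
$$[f,g]-[f',g]-[f,g']+[f',g']\sim0 \tag{5}$$
whenever $f$ and $f'$ are disjoint from $g$ and $g'$, and all four avoid $p_4,p_5$.

For disjoint ordered pairs $f,g$ in $W_0$, two uses of (5) give
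$$[f,g]\sim[f,p_2]+[p_1,g]-[p_1,p_2],\qquad [g,p_1]\sim[g,p_2]+[p_3,p_1]-[p_3,p_2].$$
Therefore
$$[f,g]\sim\varphi(f)+\varphi(g)+\kappa, \tag{6}$$
where $\varphi(f)=[f,p_2]$ and $\kappa=[p_3,p_1]-[p_3,p_2]-[p_1,p_2]$.

Put $\varepsilon(f)=\varphi(f)-\varphi(\bar f)$. From $[\bar f,g]=[f,\bar g]$ and (6) we get $\varepsilon(f)\sim\varepsilon(g)$ for disjoint $f,g$. Any two pairs in $W_0$ are disjoint from a third, so modulo $Z$ the function $\varepsilon(f)$ is a constant $\varepsilon$. Since $\varepsilon(\bar f)=-\varepsilon(f)$, we have $2\varepsilon\sim0$. Subtracting the relations
$$[ab,cd]+[ac,db]+[ad,bc]=0,\qquad [ba,cd]+[ca,db]+[da,bc]=0$$
and using (6) gives $3\varepsilon\sim0$. Thus $\varepsilon\sim0$, and modulo $Z$ the element $\varphi(f)$ depends only on the unordered pair.

The first of these two relations now says
$$\sum_{f\subset P}\varphi(f)\sim-3\kappa\qquad\text{for every 4-set }P\subset W_0, \tag{7}$$
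where the sum runs over the six unordered pairs in $P$.

Fix a pair $f$ and a 6-subset of $W_0$ containing it. Sum (7) over the 4-subsets $P$ of this 6-set, with weight $1$, $-1$ or $3$ according as $|P\cap f|$ is $2$, $1$ or $0$. Then:

- $f$ receives total weight $6$;
- a pair meeting $f$ in one point receives $3-3=0$;
- a pair disjoint from $f$ receives $1-4+3=0$;
- the weights of the sets $P$ add up to $6-8+3=1$.

Hence
$$6\varphi(f)\sim-3\kappa. \tag{8}$$

Now partition $W_0$ into ordered pairs $f_i$, $i\in\mathbb F_{13}$. Let $R$ be any 6-regular graph on $\mathbb F_{13}$; it has 39 edges. By (6) and (8),
$$\sum_{\{i,j\}\in R}[f_i,f_j]_\zeta\ \sim\ \sum_i6\varphi(f_i)+39\kappa\ \sim\ 0. \tag{9}$$

*Step 3: a unitary piece with 13 edges.* Let $S$ be the $13\times13$ Paley matrix, whose $(i,j)$ entry is the Legendre symbol of $i-j$ modulo $13$. Let $J$ denote the all-ones matrix. Then $S=S^T$, $SJ=JS=0$ and $S^2=13I-J$. The matrix
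$$M=\tfrac1{12}\big(J-I+\sqrt{-11}\,S\big)$$
is symmetric with zero diagonal, and
$$144\,MM^*=(J-I)^2+11S^2=(11J+I)+11(13I-J)=144\,I .$$
Its off-diagonal entries are $\zeta_\pm=(1\pm\sqrt{-11})/12$. Each of these two values occurs on a 6-regular graph, and $0<|\zeta_\pm|<1$.

Let $C_*$ have edges $f_i$ and matrix $M$. Applying (9) to $\zeta_+$ and to $\zeta_-$ gives $\partial C_*\sim0$. ∎

**Corollary 10.** There is a graph $H$ with $e(H)\equiv1\pmod6$, whose degrees have greatest common divisor $1$, and which carries an admissible complex form of nullity $e(H)$.

*Proof.* Lift the system of Proposition 9 as in Lemma 8, with $\mathbb F=\mathbb F_7$. The result is a simple coherent system of unitary pieces. Its graph has $|\Gamma|\sum_C|C|\equiv1\pmod 6$ edges. By Lemmas 4 and 6, this graph carries an admissible form whose nullity is its number of edges.

Let $H$ be the disjoint union of this graph and $K_4$. Both properties persist, by Lemma 5. The graph $H$ has a vertex of degree $3$, and its degree sum $2e(H)$ is not divisible by $3$. So its degrees have greatest common divisor $1$. ∎

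We use the following extension of Wilson's decomposition theorem.

**Theorem (Barber, Kühn, Lo and Osthus [1, Theorem 1.2]).** For every graph $H$ there are $\delta>0$ and $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices with minimum degree at least $(1-\delta)n$. Suppose that $e(H)$ divides $e(G)$, and that the greatest common divisor of the degrees of $H$ divides every degree of $G$. Then the edges of $G$ can be partitioned into copies of $H$.

*End of the proof of Theorem 1.* Take $H$ from Corollary 10, put $e=e(H)$, and let $n$ be large in terms of $H$. By Lemma 3, we must realize each nullity $\nu\in\{0,\dots,N\}$.

If $\nu<6e$, take $\nu$ vertex-disjoint copies of $\theta$.

If $\nu\ge6e$, choose $0\le j,j'<e$ with
$$6j\equiv\nu,\qquad j'\equiv N-6j\pmod e .$$
This is possible because $\gcd(6,e)=1$. From $K_n$ delete the edges of $j$ copies of $K_4$ and $j'$ further edges, all vertex-disjoint.

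The remaining graph has minimum degree at least $n-4$, and $e$ divides its number of edges. It therefore decomposes into $\lfloor(N-6j)/e\rfloor$ copies of $H$. Take $(\nu-6j)/e$ of these copies, together with the $j$ copies of $K_4$. By Lemma 5, the sum of the corresponding forms is admissible with nullity $\nu$. ∎

## 6. Proof of Theorem 2(b)

Now $\mathbb K=\mathbb R$. We use pieces with $M_C=J-I$. In Lemma 6, each such piece contributes the block $J$ to $I+\hat\omega$. This block is positive semidefinite of rank one, however many edges the piece has.

**Proposition 11.** Let $q\ge4$ be a power of $2$. The complete $q$-partite graph with parts of size $q^{q^2}$ is the graph of a simple coherent system in which every piece has $q/2$ edges and matrix $J-I$.

*Proof.* *Step 1: a system with incorrect signs.* Let $W$ be an $\mathbb F_2$-vector space with $q$ elements, and order it linearly. For $d\in W\setminus\{0\}$, let $C_d$ have the edges $(a,a+d)$ with $a<a+d$, and the matrix $J-I$.

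The supports of links are the affine planes $P\subset W$. Each plane supports exactly three links, one for each splitting. So these pieces form a system.

A link $\chi$ with support $P$ has value $(-1)^{\epsilon_\chi}e_P$. Here $\epsilon_\chi\in\mathbb F_2$, and $e_P$ is the wedge product of the $e_a$, $a\in P$, in increasing order.

Let $\mathbb F$ be the field with $q^2$ elements, and form $\Gamma$ and $\Gamma_a$ as in Section 4. Each point lies in $(q-1)(q-2)/6$ planes, so $\dim\Gamma_a\le q^2/3$. By Lemma 7, $\Gamma_a\cap\Gamma_b=0$ for all $a\ne b$.

Define linear functionals $\lambda_a:\Gamma\to\mathbb F$ as follows. Set $\lambda_a(\gamma_\chi)=\epsilon_\chi$ if $a$ is the least point of the support of $\chi$, and let $\lambda_a$ vanish on all other basis vectors. For a link $\chi$ with support $P$ we then have
$$\sum_{a\in P}\lambda_a(\gamma_\chi)=\epsilon_\chi. \tag{10}$$

*Step 2: choosing a lift.* By counting, a finite $\mathbb F$-vector space is not a union of at most $|\mathbb F|=q^2$ proper subspaces. We use this fact twice.

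Let $L_0=\bigcap_a\ker\lambda_a$. Choose $L\subseteq L_0$ maximal among the subspaces that meet every $\Gamma_a+\Gamma_b$ trivially. By maximality, the $\binom q2$ subspaces $L+\Gamma_a+\Gamma_b$ cover $L_0$. Hence one of them contains $L_0$, and
$$\dim\Gamma/L\le q+2q^2/3\le q^2 .$$
Choose a linear map $\pi:\Gamma\to\Lambda=\mathbb F^{q^2}$ with kernel $L$. Each $\lambda_a$ factors as $\mu_a\circ\pi$ for a linear functional $\mu_a$ on $\Lambda$. The subspaces $\pi(\Gamma_a)$ intersect pairwise trivially.

Start with $S_a=\pi(\Gamma_a)$ and enlarge these subspaces one vector at a time. As long as $\dim S_a<q^2/2$, adjoin to $S_a$ a vector outside the $q-1$ proper subspaces $S_a+S_b$. This keeps all pairwise intersections trivial. At the end,
$$\dim S_a=q^2/2,\qquad \Lambda=S_a\oplus S_b\quad(a\ne b).$$

In the resulting lift, each fibre $\Lambda/S_a$ has $q^{q^2}$ elements. The edges over $\{a,b\}$ come from the pieces $C_{a+b}^x$, and the natural map $\Lambda\to\Lambda/S_a\times\Lambda/S_b$ is bijective. So each pair of vertices in different fibres is an edge of exactly one piece. The lift is therefore simple and has the required graph.

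*Step 3: correcting the signs.* Choose an $\mathbb F_2$-linear map $\tau:\mathbb F\to\mathbb F_2$ with $\tau(1)=1$, and put $\psi_a=\tau\circ\mu_a$. In each piece $C_d^x$, reverse the edge over $\{a,b\}$ when $\psi_a(x)+\psi_b(x)=1$. Keep the matrix $J-I$.

This does not affect the triples or simplicity. It multiplies the value of a link of $C_d^x$ lying over $P$ by $(-1)^{\psi_P(x)}$, where $\psi_P=\sum_{a\in P}\psi_a$.

Consider a lifted triple (3) over $P$, and orient its support by the order of $P$. The value of its $i$-th link now has sign
$$(-1)^{\epsilon_{\chi_i}+\psi_P(x+\pi\gamma_{\chi_i})}=(-1)^{\psi_P(x)},$$
by (10). This does not depend on $i$, so the system is coherent. ∎

*End of the proof of Theorem 2(b).* Let $h=q^{q^2+1}$ be the size of the vertex set $\widetilde W$ in Proposition 11. The assumption $l\ge q^{3q^2}$ gives $6h^2\le l/q$. Put $l'=l-6h^2$, and let $s$ be the least power of $2$ with $hs\ge l'$. Then $s\ge q$ and $hs<2l$.

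Choose distinct elements $\alpha_a\in\mathbb F_s$ for $a\in W$. For each $(x,y)\in\mathbb F_s^2$, embed $\widetilde W$ in $\widetilde W\times\mathbb F_s$ by
$$w\longmapsto(w,\ x+\alpha_ay)\qquad\text{for }w\text{ in the fibre over }a .$$
Two vertices lying over distinct points of $W$ belong to exactly one of these $s^2$ copies. So the copies partition the edges of a complete $q$-partite graph with $hs$ vertices and equal parts.

By Lemma 6, each copy carries an admissible form $\omega_i$. The matrix $I+\sum_i\hat\omega_i$ has one rank-one block for each piece and one diagonal entry $1$ for each pair inside a part. Its rank is therefore at most
$$\frac{(hs)^2}{2}\cdot\frac2q+\frac{(hs)^2}{2q}\ \le\ \frac{6l^2}q .$$

Restrict all the $\omega_i$ to one fixed set of $l'$ vertices. This replaces the matrices by principal submatrices, so it preserves admissibility and does not increase the rank. The restricted forms $\omega_i'$ are carried by edge-disjoint graphs, and each has nullity at most $h^2$. By Lemma 5,
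$$\sum_i\nu(\omega_i')\ \ge\ \binom{l'}2-\frac{6l^2}q\ \ge\ \binom l2-6h^2l-\frac{6l^2}q\ \ge\ \binom l2-\frac{7l^2}q .$$

The nullities of the partial sums of the $\omega_i'$ rise from $0$ to this total in steps of at most $h^2$. On $6h^2$ new vertices, which bring the number of vertices to $l$, we can add any number of disjoint copies of $\theta$ from $0$ to $h^2$. So every integer in $[0,\binom l2-7l^2/q]$ is the nullity of an admissible form on $\mathbb R^l$. Lemma 3 gives the first assertion.

For the second, take the largest power $q$ of $2$ with $q^{3q^2}\le l$. It has order $\sqrt{\log l/\log\log l}$. ∎

## 7. Remarks

1. The threshold for $l$ in Theorem 1 is not made explicit. The minimum $l(l-2)/8$ is attained for every $l\ge8$ with $l\equiv2,8\pmod{24}$. Indeed, Hanani [6] showed that $K_n$ decomposes into copies of $K_4$ when $n\equiv1,4\pmod{12}$.

2. After normalization, a complex 4-form with $\hat\omega$ unitary is a four-fermion state with maximally mixed two-body density matrix. Giorgadze et al. [5] obtain such states from Steiner systems. They state that there are no others, by an argument that does not allow for cancellation in the off-diagonal entries. Theorem 1 gives such states for every large $n$, including those $n$ for which no Steiner system $S(2,4,n)$ exists.

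3. Theorem 2(a) uses the full antisymmetry of $\omega$. It bounds the target dimension of the orthogonal multiplications that come from $G_F$, and makes no claim about arbitrary orthogonal multiplications.
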